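\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\GP}{\mathscr{GP}}
\newcommand{\Germ}{\mathcal{G}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}

\begin{document}
\title[Noetherianity and coherency for graph products]{On noetherianity and coherency for direct, free and graph products of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monoid is right noetherian if all of its right congruences are finitely generated. We show that the direct product of two right noetherian monoids is right noetherian, which settles a problem studied by Miller and Ru\v{s}kuc and recorded as open by Yang and Gould. This allows us to determine exactly which graph products of monoids are right noetherian. We also show that free products of right coherent monoids are right coherent, as are graph products of right noetherian monoids over chordal graphs. Our main tool is a structure theorem for submonoids of noetherian groups having the ascending chain condition on right ideals. It extends a theorem of Jespers and Okni\'nski from polycyclic-by-finite groups to all noetherian groups.
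\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph product is built from monoids placed at the vertices of a graph, by requiring that the monoids at adjacent vertices commute. Free products and restricted direct products are the two extreme cases. The construction is due to Green \cite{green} for groups and to da Costa \cite{dacosta} for monoids, and a recurring question is which properties it preserves. Fountain and Kambites \cite{fk} proved that it preserves right cancellativity. Yang and Gould \cite{yg1} proved the same for left abundancy, that is, projectivity of the principal left ideals, and Cho, Gould, Ru\v{s}kuc and Yang \cite{cgry} did so for residual finiteness.

We are concerned with the two basic finiteness conditions on the actions of a monoid. A monoid is {\em right noetherian} if every right congruence is finitely generated. It is {\em right coherent} if every finitely generated subact of a finitely presented right act is finitely presented. Each has a weak version that refers only to right ideals, and Yang and Gould \cite{yg2} determined the graph products satisfying the weak versions. They explain that the full conditions are not understood even for direct products. In particular, they record that it is unknown whether a direct product of two right noetherian monoids is right noetherian. (They work with the left-handed notions.) Our main result answers this question.

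\bigskip
{\bf Theorem~\ref{thm:direct}} {\em The direct product of two right noetherian monoids is right noetherian.}
\bigskip

Right noetherian monoids go back to Hotzel \cite{hotzel} and Kozhukhov \cite{kozhukhov}. Their behaviour under constructions was investigated by Miller and Ru\v{s}kuc \cite{mr}, whose results include the case of Theorem~\ref{thm:direct} in which one factor is finite. For groups the theorem is elementary, and for finitely generated commutative monoids it follows from R\'edei's theorem \cite{redei}. From the general case we obtain a complete answer for graph products.

\bigskip
{\bf Theorem~\ref{thm:graph}} {\em A graph product of non-trivial monoids is right noetherian if and only if the graph is finite, every vertex monoid is right noetherian, each vertex is non-adjacent to at most one other vertex, and the monoids at any two distinct non-adjacent vertices both have order two.}
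\bigskip

Right coherency is not preserved by direct products \cite{dghrz}. Free monoids are coherent by a theorem of Gould, Hartmann and Ru\v{s}kuc \cite{ghr}, and weak coherency of free products and graph products is treated in \cite{dgm,yg2}. For coherency itself we prove:

\bigskip
{\bf Theorem~\ref{thm:coherent}} {\em Any free product of right coherent monoids is right coherent. Any graph product of right noetherian monoids over a chordal graph is right coherent.}
\bigskip

The difficulty in Theorem~\ref{thm:direct} is that a right noetherian monoid has no evident notion of degree or leading term on which to base an argument like that for Hilbert's basis theorem. We find a substitute in the following result. A group is {\em noetherian} if all its subgroups are finitely generated.

\bigskip
{\bf Theorem~\ref{thm:tame}} {\em Let $C$ be a submonoid of a noetherian group $G$, generating $G$ as a group. If $C$ has the ascending chain condition on right ideals, then $G$ has a normal subgroup $H$ of finite index such that $[H,H]\subseteq C$ and $C\cap H$ is finitely generated.}
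\bigskip

For polycyclic-by-finite $G$ this is a theorem of Jespers and Okni\'nski \cite{jo}. Noetherian groups include the Tarski monsters and have no comparable structure theory. We reduce to the polycyclic-by-finite case by a geometric argument, whose last step uses the algebraic torus theorem of Dunwoody and Swenson \cite{ds}.

Section~\ref{sec:prelim} contains definitions and the results that we quote. We prove Theorem~\ref{thm:tame} in Section~\ref{sec:cones}, and use it in Section~\ref{sec:acts} to find well-behaved subacts of acts over an arbitrary right noetherian monoid. Section~\ref{sec:direct} deals with noetherianity of direct products and graph products, and Section~\ref{sec:coherent} with coherency. Section~\ref{sec:app} gives some consequences and questions.

\section{Preliminaries}\label{sec:prelim}

All acts are right acts, and maps are written on the left of their arguments. We abbreviate `ascending chain condition' to ACC. For background on acts see \cite{kkm}.

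\subsection{Graph products of monoids}

Let $\Gamma=(V,E)$ be a simple graph and let $M_\alpha$, $\alpha\in V$, be disjoint monoids. The {\em graph product} $\GP$ is the quotient of the free product of the $M_\alpha$ by the relations $xy=yx$, where $x\in M_\alpha$, $y\in M_\beta$ and $(\alpha,\beta)\in E$. Its elements are represented by words $x_1\circ\cdots\circ x_n$ over $\bigcup M_\alpha$. A letter in $M_\alpha$ has {\em support} $\alpha$. A {\em shuffle} interchanges two consecutive letters whose supports are adjacent. A word is {\em reduced} if no letter is an identity, and between any two letters with the same support $\alpha$ there is a letter whose support is not adjacent to $\alpha$. For $\Lambda\subseteq V$ we write $\GP_\Lambda$ for the graph product over the full subgraph on $\Lambda$; it is trivial if $\Lambda=\emptyset$.

\begin{Prop}\label{prop:shuffle}\cite[Propositions 2.3 and 3.8]{yg1}
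Each $\GP_\Lambda$ is a retract of $\GP$, under the map deleting the letters with support outside $\Lambda$. Each element of $\GP$ is represented by a reduced word, which is unique up to shuffles.
\end{Prop}

A graph is {\em chordal} if no full subgraph is a cycle of length at least four. Every finite non-empty chordal graph has a vertex whose neighbours are pairwise adjacent \cite{dirac}.

\subsection{Noetherian acts}

An act over a monoid $S$ is {\em noetherian} if it has ACC on congruences, or equivalently, if its congruences are finitely generated. So $S$ is right noetherian exactly when it is a noetherian $S$-act. For a non-empty subact $B$ of $A$, the Rees quotient $A/B$ is obtained by collapsing $B$ to a point.

By considering Rees quotients we see that a noetherian act has ACC on subacts. An act has ACC on subacts if and only if every sequence $x_1,x_2,\dots$ of its elements has terms with $i<j$ and $x_j\in x_iS$. By Ramsey's theorem there is then an infinite subsequence in which this holds for all $i<j$. The following facts are standard.

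\begin{Lem}\label{lem:acts} Let $A$ be an $S$-act.
\begin{enumerate}
\item Suppose that $A/B$ is noetherian. If the restrictions to $B$ of an ascending chain of congruences on $A$ are eventually constant, then so is the chain. In particular, $A$ is noetherian if $B$ is.
\item Subacts, quotients and finite unions of noetherian acts are noetherian.
\item If $A$ has ACC on subacts, then each subact has only finitely many images under $\Aut(A)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) It is enough to show that congruences $\rho\subseteq\rho'$ are equal if they have the same restriction to $B$ and the same join with the Rees congruence of $B$. If $x\,\rho'\,y$, then either $x\,\rho\,y$, or $x\,\rho\,b$ and $y\,\rho\,b'$ for some $b,b'\in B$. In the second case $b\,\rho'\,b'$, so that $b\,\rho\,b'$ and again $x\,\rho\,y$.

(2) This is clear for subacts and quotients, and follows from (1) for unions.

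(3) Subacts are finitely generated, so we need only consider $xS$. If it had infinitely many images, one of them would properly contain another. Iterating an automorphism that takes the smaller to the larger would contradict ACC.
\end{proof}

By (2), every finitely generated act over a right noetherian monoid is noetherian and finitely presented. This gives Normak's observation \cite{normak} that right noetherian monoids are right coherent.

\subsection{Noetherian groups and cones}

The class of noetherian groups is closed under subgroups, quotients and extensions. A noetherian group is countable and has no non-abelian free subgroup. If $L$ is one of its subgroups and $L\subseteq gLg^{-1}$, then $L=gLg^{-1}$.

For a subgroup $K$ of a finitely generated group $G$, let $e(G,K)$ be the number of ends of the coset graph of $K$ in $G$. We use the algebraic torus theorem in the form given in \cite[Section 2.2]{sw}.

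\begin{Thm}\label{thm:ds}\cite{ds}
Let $G$ be a finitely generated group having a polycyclic-by-finite subgroup $K$ with $e(G,K)>1$. Then $G$ is polycyclic-by-finite, or has a non-elementary Fuchsian quotient, or splits non-trivially as an amalgamated free product or HNN extension over a polycyclic-by-finite subgroup.
\end{Thm}

\begin{Cor}\label{cor:ds}
If the group $G$ in Theorem~\ref{thm:ds} is noetherian, then it is polycyclic-by-finite.
\end{Cor}
\begin{proof}
Since $G$ has no non-abelian free subgroup, it has no non-elementary Fuchsian quotient. For the same reason, a splitting over $L$ is either an amalgam in which $L$ has index two in both factors, or an ascending HNN extension of $L$. In the latter case the stable letter normalises $L$, as $G$ is noetherian. So $L$ is normal, and $G/L$ is infinite dihedral or infinite cyclic.
\end{proof}

\begin{defn}
A {\em cone} is a submonoid $C$ of a noetherian group such that $C$ has ACC on right ideals. It is {\em tame} if the group that it generates has a normal subgroup $H$ of finite index such that $[H,H]\subseteq C$ and the monoid $C\cap H$ is finitely generated.
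\end{defn}

\begin{Thm}\label{thm:jo}\cite[Chapter 4]{jo}
Every cone in a polycyclic-by-finite group is tame.
\end{Thm}

\begin{Cor}\label{cor:jo}
Let $C$ be a cone generating the group $G$. If $G$ has a normal subgroup $N\subseteq C$ with $G/N$ polycyclic-by-finite, then $C$ is tame.
\end{Cor}
\begin{proof}
Apply Theorem~\ref{thm:jo} to the image of $C$ in $G/N$ and take preimages, noting that $CN=C$ and that $N$ is finitely generated.
\end{proof}

\section{Cones are tame}\label{sec:cones}

Throughout this section $C$ is a cone, $G$ is the group that it generates and $U$ is its group of units. We argue by induction on an ordinal attached to $C$. First we find a subset $w$ of $G$ that behaves like a half-space, and whose stabiliser $K$ is generated by a smaller cone. The example to keep in mind is $C=\mathbb{N}^2$, with $w=\{(a,b)\in\mathbb{Z}^2:a\leq0\}$. By examining how the translates of $w$ meet, we show that a subgroup of finite index in $U$ is normal in $G$. Corollary~\ref{cor:ds} then applies to the quotient. The distinction between nested and crossing translates is borrowed from the theory of ends of pairs of groups \cite{sageev,ds}.

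Define a preorder on $G$ by $x\leq y$ if $y\in xC$. It is invariant under left multiplication, and $x\leq y\leq x$ exactly when $xU=yU$. For $Y\subseteq G$ let $\dn Y$ be the set of elements lying below some element of $Y$. We call $Y$ a {\em lower set} if $Y=\dn Y$, and {\em directed} if any two of its elements have an upper bound in $Y$. The ACC says that every sequence in $C$ has terms $c_i\leq c_j$ with $i<j$. Hence $C\cap L$ is a cone for every subgroup $L$ of $G$.

Let $\mathcal{L}(C)=\{\dn Y:Y\subseteq C\}$. A member $Z$ of $\mathcal{L}(C)$ equals $\dn(Z\cap C)$, so it is determined by the right ideal $C\setminus Z$. Thus $\mathcal{L}(C)$ is well-founded under inclusion. The {\em rank} of $C$ is the ordinal height of $\dn C$ in $\mathcal{L}(C)$.

Since $G$ is finitely generated, we may fix a finite set $\Sigma\subseteq C$ generating $G$ as a group. Let $\langle\Sigma\rangle$ be the submonoid generated by $\Sigma$.

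\begin{Lem}\label{lem:basic}
\begin{enumerate}
\item For $c,t\in C$ there is $n\geq1$ with $t\leq c^{nm}t$ for all $m\geq0$.
\item $G=CC^{-1}=\dn C$, and $G$ is directed.
\item $G=\dn\langle\Sigma\rangle$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), choose $i<j$ with $c^it\leq c^jt$ and put $n=j-i$. Then $c^nt\in cC\cap tC$, so $C$ is directed and satisfies the Ore condition, which gives (2). For (3), let $Z=\dn\langle\Sigma\rangle$ and $s\in\Sigma$. The sets $s^nZ=\dn(s^n\langle\Sigma\rangle)$ form a descending chain in $\mathcal{L}(C)$. Two consecutive terms are equal, so $sZ=Z$. Hence $Z$ is $G$-invariant and $Z=G$.
\end{proof}

The next observation will be used twice.

\begin{Lem}\label{lem:core}
Let $L$ be a subgroup and $Q$ a submonoid of $G$, and suppose that the indices $[L:L\cap qLq^{-1}]$, $q\in Q$, are bounded. Then $L$ has a subgroup of finite index that is normalised by $Q$.
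\end{Lem}
\begin{proof}
A finitely generated group has finitely many subgroups of each finite index, so $L_1=\bigcap_{q\in Q}qLq^{-1}$ has finite index in $L$. For $q\in Q$ we have $L_1\subseteq qL_1q^{-1}$, and equality holds since $G$ is noetherian.
\end{proof}

From now on we suppose that $C\neq G$. For a lower set $w$, put $\partial w=\{x\in w:x\Sigma\not\subseteq w\}$.

\begin{Lem}\label{lem:wall}
There is a directed lower set $w\neq G$, with stabiliser $K=\{g\in G:gw=w\}$, such that:
\begin{enumerate}
\item for any $x,y\in G$, only finitely many translates $gw$ contain $x$ but not $y$;
\item $\partial w$ is a finite union of cosets $Kx$;
\item $w=\dn K$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Omega$ be the set of directed lower sets, including $\emptyset$, regarded as a subspace of $\{0,1\}^G$. For $x,y\in G$, the ACC gives a finite set $F$ with $xC\cap yC=FC$. A lower set contains an upper bound of $x$ and $y$ if and only if it meets $F$. It follows that $\Omega$ is closed, and hence compact. If $x\in z\in\Omega$, then $z=\dn(z\cap xC)$, so $z$ is determined by $x$ and a finite generating set of the $C$-act $xC\setminus z$. Hence $\Omega$ is countable. Every point of $\Omega$ therefore has a Cantor--Bendixson rank, and this is preserved by the left action of $G$.

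The set $\Omega_0=\{z\in\Omega:1\in z,\ \Sigma\not\subseteq z\}$ is clopen. It contains $\dn1$, for otherwise $\Sigma\subseteq U$ and $C=G$. By compactness, the Cantor--Bendixson rank attains a maximum on $\Omega_0$, and does so at finitely many points. Let $w$ be one of them. Then only finitely many translates of $w$ lie in $\Omega_0$.

Consider the Cayley graph of $G$, with edges $\{x,xs\}$ for $s\in\Sigma$. If a translate $v$ of $w$ contains exactly one end of such an edge, then that end is $x$, and $x^{-1}v\in\Omega_0$. So there are finitely many such $v$ for each edge, and (1) follows by joining $x$ to $y$ by a path. We have $x\in\partial w$ if and only if $x^{-1}w\in\Omega_0$, and $x^{-1}w=y^{-1}w$ if and only if $Kx=Ky$. This gives (2).

If $y\in w$, then $y\langle\Sigma\rangle\not\subseteq w$ by Lemma~\ref{lem:basic}(3), so $y$ lies below an element of $\partial w$. Thus $w$ is a finite union of lower sets $\dn(Kx)$. Being directed, it equals one of them. Replacing $w$ by $x^{-1}w$, and so $K$ by $x^{-1}Kx$, we obtain (3) and retain (1) and (2).
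\end{proof}

Fix such $w$ and $K$, and put $D=C\cap K$.

\begin{Lem}\label{lem:smaller}
The cone $D$ generates $K$, satisfies $w=\dn D$, and has smaller rank than $C$.
\end{Lem}
\begin{proof}
Let $k\in K$. Since $w=\dn K$ is directed, some $d\in K$ lies above $1$ and $k$. Then $d$ and $k^{-1}d$ lie in $D$, which proves the first two claims. For $Z\in\mathcal{L}(D)$, form $\dn Z$ in $G$. As $(\dn Z)\cap K=Z$, we get a strictly order-preserving map $\mathcal{L}(D)\to\mathcal{L}(C)$. It takes the greatest element $K$ to $w$, and $w\neq G=\dn C$.
\end{proof}

In Lemmas~\ref{lem:cofinite}--\ref{lem:normal} we assume that $D$ is tame, and let $H$ be a normal subgroup of finite index in $K$ such that $[H,H]\subseteq D$ and $D\cap H$ is finitely generated.

We call the translates of $w$ {\em walls}. Let $W$ be the set of walls, and put
\[W_x=\{v\in W:x\in v\},\qquad W^+=\{v\in W:w\subseteq v\},\qquad C'=\{g\in G:w\subseteq gw\}.\]
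Then $W_x=xW_1$. If $x\leq y$, then $W_y$ is a cofinite subset of $W_x$ by Lemma~\ref{lem:wall}(1). The set $C'$ is a monoid containing $K$, and $W^+=C'w$. Let $G'$ be the group generated by $C'$. For $c\in C$ put
\[P(c)=\bigcap_{n\geq0}W_{c^n}=\bigcap_{n\in\mathbb{Z}}W_{c^n}.\]

\begin{Lem}\label{lem:periodic}
The set $P(c)$ consists of the walls in $W_1$ that are fixed by a positive power of $c$.
\end{Lem}
\begin{proof}
If $1\in v=c^nv$ with $n\geq1$, then $v$ contains all powers of $c^n$, and hence all powers of $c$. Conversely, let $v\in P(c)$. Choose $t\in C\setminus v$ and $n\geq1$ with $t\leq c^nt$. The set $F=P(c)\setminus W_t$ is finite and contains $v$. Since $cP(c)=P(c)$, we have $F\subseteq P(c)\setminus W_{c^nt}=c^nF$. So $c^n$ permutes $F$, and some positive power of $c$ fixes $v$.
\end{proof}

\begin{Lem}\label{lem:cofinite}
We have $C'=(C\cap C')K$, and $W^+\setminus gW^+$ is finite for every $g\in C'$.
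\end{Lem}
\begin{proof}
If $g\in C'$ then $1\in gw=\dn(gK)$, so $gk\in C$ for some $k\in K$. This proves the first claim. As $KW^+=W^+$, we may assume in the second that $g\in C\cap C'$.

We show that there are only finitely many sets $P(d)$ with $d\in D$. Since $P(d)=P(d^m)$ for $m\geq1$, we need only consider $d\in D\cap H$. Fix a finite generating set of this monoid, and suppose that $d$ and $e$ are products in which the same generators occur. Since $[H,H]\subseteq D$, there is $m\geq1$ such that $d^n\leq e^{mn}$ and $e^n\leq d^{mn}$ for all $n\geq0$. Hence $P(d)=P(e)$, as required.

The group $G$ acts on the Boolean algebra of subsets of $W$ modulo finite sets. Let $\mathcal{P}$ be the finite subset of this algebra formed by the classes of the sets $P(d)$, $d\in D$. Since $w=\dn D$, we have $W^+=\bigcap_{d\in D}P(d)$. So the class of $W^+$ is the meet of $\mathcal{P}$, and it suffices to prove that $g\mathcal{P}=\mathcal{P}$.

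Let $d\in D$. Then $gw\in W^+\subseteq P(d)$. By Lemmas~\ref{lem:basic}(1) and \ref{lem:periodic}, there is $n\geq1$ with $d^ngw=gw$ and $g\leq d^ng$. Thus $e=g^{-1}d^ng$ lies in $D$. By Lemma~\ref{lem:periodic} we have $gP(e)=P(d)\cap W_g$, which is cofinite in $P(d)$. Hence $\mathcal{P}\subseteq g\mathcal{P}$, and equality holds because $\mathcal{P}$ is finite.
\end{proof}

\begin{Lem}\label{lem:nested}
The group $G'$ has a subgroup $H'$ of finite index with $[H',H']\subseteq U$.
\end{Lem}
\begin{proof}
If $C'=K$ we take $H'=H$, so suppose that $C'\neq K$. For $h\in C'$ we have $hW^+\subseteq W^+$, and we put $\psi(h)=|W^+\setminus hW^+|$. Then $\psi$ is a morphism from $C'$ to the non-negative integers under addition. Since $hw$ is the least member of $hW^+$, we have $\psi(h)=0$ if and only if $h\in K$. So we may call $\psi(h)$ the {\em level} of $hw$.

Fix $g\in C'$ with $p=\psi(g)>0$. Multiplication by $g$ raises levels by $p$. Hence every member of $W^+$ has the form $g^nv$, where $n\geq0$ and $v$ is one of the $p$ members of $W^+\setminus gW^+$. There are therefore at most $p$ walls of each level. As $K$ preserves levels, $[K:K\cap hKh^{-1}]\leq p$ for all $h\in C'$. By Lemma~\ref{lem:core}, some subgroup $K_1$ of finite index in $K$ is normal in $G'$.

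For $h,h'\in C'$, the sets $hW^+$ and $h'W^+$ are cofinite in the infinite set $W^+$. They therefore meet, and so $hC'\cap h'C'\neq\emptyset$. Thus $G'$ is the group of right fractions of $C'$, and $\psi$ extends to a morphism $G'\to\mathbb{Z}$. Given $x_1,\dots,x_m$ in its kernel, choose $h\in C'$ such that every $x_ih$ lies in $C'$. The walls $x_ihw$ have the same level, so the $x_ih$, and hence the $x_i$, lie in at most $p[K:K_1]$ cosets of $K_1$. It follows that $G'/K_1$ is finite-by-cyclic.

Choose a characteristic subgroup $K_2$ of finite index in the finitely generated group $K_1$, with $K_2\subseteq H$. Then $[K_2,K_2]$ is contained in $C$ and is normal in $G'$, with polycyclic-by-finite quotient. By Lemmas~\ref{lem:smaller} and \ref{lem:cofinite}, the cone $C\cap G'$ generates $G'$. It is tame by Corollary~\ref{cor:jo}. The result follows, since a subgroup of $G$ contained in $C$ is contained in $U$.
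\end{proof}

Lemma~\ref{lem:nested} takes care of the walls comparable with $w$. We now consider the others.

\begin{Lem}\label{lem:double}
There are $c_1,\dots,c_r\in C$ such that $C\subseteq\bigcup_{i=1}^rH'c_iH'$.
\end{Lem}
\begin{proof}
Take a ball $B$ about $1$ in the Cayley graph, so large that it contains a generating set of $K$ and $Z=KB$ contains $\partial w\cup(\partial w)\Sigma$. This is possible by Lemma~\ref{lem:wall}(2). Then $Z$ spans a connected subgraph, and contains both ends of every edge leaving $w$.

Let $c\in C\setminus KBB^{-1}K$, so that $Z\cap cZ=\emptyset$. As $cZ$ is connected, it is disjoint from one of $w$ and $G\setminus w$, which we call $X$. Similarly, $Z$ is disjoint from one of $cw$ and $G\setminus cw$, which we call $X'$. An edge leaving $X\cap X'$ would have both ends in $Z$ or both ends in $cZ$, which is impossible. Since the Cayley graph is connected and $X\neq G$, we have $X\cap X'=\emptyset$.

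Now $w\cap cw$ contains $1$. The complements of $w$ and $cw$ also meet, since they are non-empty and closed upwards, and $G$ is directed. The only remaining possibilities are $w\subseteq cw$ and $cw\subseteq w$, so $c\in G'$.

Thus $C$ meets only finitely many double cosets of $G'$. Each of them is a finite union of double cosets of $H'$, and we choose one $c_i$ from each of these that meets $C$.
\end{proof}

\begin{Lem}\label{lem:normal}
Some subgroup $N$ of finite index in $U$ is normal in $G$.
\end{Lem}
\begin{proof}
The group $U$ acts on the $C$-act $C$ by automorphisms, through left multiplication. The stabiliser of $cC$ is $U\cap cUc^{-1}$, which has finite index in $U$ by Lemma~\ref{lem:acts}(3).

Choose $t\in C\setminus w$. Then $UtU$ is a finite union of cosets $t_jU$. For $u\in U$, the wall $uw$ contains $1$ and omits some $t_j$. By Lemma~\ref{lem:wall}(1) there are finitely many such walls, so $U\cap K$ has finite index in $U$. Hence so does $U_0=U\cap H'$. Moreover, $H'$ normalises $U_0$, because $[H',H']\subseteq U_0$.

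Let $c\in C$, and write $c=hc_ih'$ as in Lemma~\ref{lem:double}. Then
\[U_0\cap cU_0c^{-1}=h(U_0\cap c_iU_0c_i^{-1})h^{-1}.\]
Each of the $r$ groups $U_0\cap c_iU_0c_i^{-1}$ has finite index in $U\cap c_iUc_i^{-1}$, and so in $U_0$. It follows that the indices $[U:U\cap cUc^{-1}]$, $c\in C$, are bounded. Now apply Lemma~\ref{lem:core}.
\end{proof}

We can now complete the induction.

\begin{Thm}\label{thm:tame}
Every cone is tame.
\end{Thm}
\begin{proof}
We use induction on the rank of $C$. If $C=G$ there is nothing to prove. Otherwise $D$ is tame by Lemma~\ref{lem:smaller} and the inductive hypothesis, so we have $N$ as in Lemma~\ref{lem:normal}. Since $Nw=wN=w$, we have $N\subseteq K$. The image of $H$ in $K/N$ is finitely generated, and its derived subgroup is finite because $[H,H]\subseteq U$. Hence $K/N$ is polycyclic-by-finite.

In the coset graph of $K$ in $G$, only finitely many edges leave the set of cosets $Kx$ contained in $w$, by Lemma~\ref{lem:wall}(2). The bijection $Kx\mapsto x^{-1}w$ from cosets to walls takes this set onto $W_1$. For $t\in C\setminus w$ we have $tW_1\subsetneq W_1$, so both $W_1$ and $W\setminus W_1$ are infinite. Thus $e(G/N,K/N)=e(G,K)>1$. By Corollary~\ref{cor:ds} the group $G/N$ is polycyclic-by-finite, and $C$ is tame by Corollary~\ref{cor:jo}.
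\end{proof}

\section{Acts over right noetherian monoids}\label{sec:acts}

We now pass from cones to monoids that need not be cancellative. The use of prime ideals and uniform right ideals follows the pattern of Goldie's theory of noetherian rings.

In this section $S$ is a monoid with zero, and every act $A$ is {\em pointed}: it has an element $0$ with $a0=0$ for all $a\in A$. We write $0$ also for the subact $\{0\}$, and a subact is {\em non-zero} if it has a non-zero element. A non-zero act is {\em uniform} if any two non-zero subacts have non-zero intersection.

Let $A$ be uniform. A {\em partial automorphism} of $A$ is an isomorphism between two non-zero subacts. Two of these have the same {\em germ} if they agree on a non-zero subact. The germs form a group $\Germ(A)$ under composition. If $A'$ is a non-zero subact, then restriction identifies $\Germ(A)$ with $\Germ(A')$.

We say that $A$ is {\em rigid} if every partial automorphism with trivial germ is the identity on its domain. In that case, two partial automorphisms with the same germ agree wherever both are defined. We may then regard the injective endomorphisms of $A$, and in particular its automorphisms, as elements of $\Germ(A)$. Uniformity and rigidity pass to non-zero subacts.

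\begin{Lem}\label{lem:uniform}
Every non-zero noetherian act has a uniform subact. If $A$ is noetherian and uniform, then:
\begin{enumerate}
\item $\Germ(A)$ is a noetherian group;
\item $A$ has a non-zero rigid subact;
\item every non-zero subact contains a non-zero $\Aut(A)$-invariant subact.
\end{enumerate}
\end{Lem}
\begin{proof}
If there were no uniform subact, repeated splitting would give infinitely many non-zero subacts meeting pairwise in $0$, contrary to ACC on subacts.

(1) For a subgroup $L$ of $\Germ(A)$, let $\sigma_L$ consist of all pairs $(x,f(x))$ where $f$ is a partial automorphism with germ in $L$. This is a congruence. Let $f$ be any partial automorphism and $x$ a non-zero element of its domain. Since $f(x)$ determines $f$ on $xS$, we have $(x,f(x))\in\sigma_L$ only if the germ of $f$ is in $L$. So $L\mapsto\sigma_L$ preserves strict inclusions.

(2) For trivial $L$, the congruence $\sigma_L$ is generated by finitely many pairs $(x_i,f_i(x_i))$, where each $f_i$ has trivial germ. Choose a non-zero subact $A'$ on which every $f_i$ is the identity. As $f_i$ is injective, if either entry of a pair $(x_is,f_i(x_is))$ lies in $A'$, then the entries are equal. So the $\sigma_L$-class of each element of $A'$ is a singleton, and $A'$ is rigid.

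(3) Intersect the finitely many images given by Lemma~\ref{lem:acts}(3).
\end{proof}

\begin{defn}
An act $A$ is {\em tame} if it is noetherian, uniform and rigid, and $\Germ(A)$ has a subgroup $H$ of finite index with $[H,H]\subseteq\Aut(A)$.
\end{defn}

The monoid $S$ is {\em prime} if $1\neq0$ and $xSy\neq0$ for all non-zero $x,y\in S$.

\begin{Lem}\label{lem:prime}
Let $S$ be prime and right noetherian. Then $S$ has a right ideal $I$ which is a tame act, such that:
\begin{enumerate}
\item if $x\in I$ and $xI\neq0$, then left multiplication by $x$ is injective on $I$;
\item every non-zero subact $J$ of $I$ contains an element $x$ with $xI\neq0$;
\item for every non-zero subact $J$ of $I$ there is a non-zero $u\in I$ with $Iu\subseteq J$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $a\neq0$ for which the right congruence $\mathbf{r}(a)=\{(s,t):as=at\}$ is maximal among those of non-zero elements, and put $I=aS$. If $xa\neq0$ then $\mathbf{r}(xa)=\mathbf{r}(a)$, which gives (1). Primeness gives (2). So $I$ embeds in each of its non-zero subacts. By Lemma~\ref{lem:uniform}, it is uniform and rigid, and $G=\Germ(I)$ is noetherian.

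Let $C\subseteq G$ be the monoid of injective endomorphisms of $I$. For $c,d\in C$, we have $d\in cC$ if and only if $d(I)\subseteq c(I)$, that is, $d(a)\in c(a)S$. Since $I$ has ACC on subacts, $C$ is a cone. If $f$ is a partial automorphism and $c\in C$ maps $I$ into its domain, then $fc\in C$. So $C$ generates $G$. By Theorem~\ref{thm:tame}, $G$ has a normal subgroup $H$ of finite index with $[H,H]\subseteq C$. The units of $C$ are the automorphisms of $I$, so $I$ is tame.

For (3), choose $c_0\in C$ with $c_0(I)\subseteq J$, and use the preorder of Section~\ref{sec:cones}. By ACC, each set $C\cap gH$ has finitely many elements such that all its elements lie above one of them. Thus $C=\bigcup_{i=1}^mt_i(C\cap H)$ for some $t_i\in C$. As $G$ is directed, some $z\in C$ lies above every $t_i^{-1}c_0$. Replacing $z$ by a power, we may assume that $z\in H$. For $h\in C\cap H$ we have $z^{-1}hz\in h[H,H]\subseteq C$, so that
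\[c_0\leq t_iz\leq t_iz(z^{-1}hz)=t_ihz.\]
Hence $Cz\subseteq c_0C$, and $u=z(a)$ is a non-zero element with $c(u)\in J$ for all $c\in C$. By (1), left multiplication on $I$ by an element of $I$ is either zero or belongs to $C$. Therefore $Iu\subseteq J$.
\end{proof}

\begin{Prop}\label{prop:tameact}
If $S$ is right noetherian, then every non-zero $S$-act has a tame subact.
\end{Prop}
\begin{proof}
Choose a non-zero subact $A_0$ whose annihilator ideal $P=\{s\in S:A_0s=0\}$ is maximal among those of non-zero subacts. Then every non-zero subact of $A_0$ has annihilator $P$. If $xSy\subseteq P$ and $x\notin P$, then $y$ annihilates the non-zero subact $A_0xS$, so $y\in P$. Replacing $S$ by the Rees quotient $S/P$, we may therefore assume that $S$ is prime and $P=0$.

Take $I$ as in Lemma~\ref{lem:prime}, and choose $a\in A_0$ such that $A=aI$ is non-zero. Define $\pi:I\to A$ by $\pi(x)=ax$. Then $\pi^{-1}(0)=0$, since otherwise Lemma~\ref{lem:prime}(3) would give a non-zero element annihilating $A$. So images and preimages of non-zero subacts under $\pi$ are non-zero. In particular, the noetherian act $A$ is uniform.

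Let $\Delta$ be the set of pairs in $\Germ(I)\times\Germ(A)$ having representatives $f,\bar f$ such that $\pi f=\bar f\pi$ on some non-zero subact of $I$. By uniformity $\Delta$ is a subgroup, and it is noetherian by Lemma~\ref{lem:uniform}(1). We claim that it projects onto $\Germ(A)$. Let $\bar f$ be a partial automorphism of $A$. By Lemma~\ref{lem:prime}(2) there is $x\in I$ with $xI\neq0$ and $\pi(x)$ in the domain of $\bar f$. Choose $y\in I$ with $\pi(y)=\bar f\pi(x)$. Then $\pi(yu)=\bar f\pi(xu)$ for all $u\in I$, and so $yI\neq0$. By Lemma~\ref{lem:prime}(1), the rule $xu\mapsto yu$ defines an isomorphism $f:xI\to yI$. It satisfies $\pi f=\bar f\pi$, which proves the claim.

Let $H$ have finite index in $\Germ(I)$ with $[H,H]\subseteq\Aut(I)$, and let $\Delta_0=\Delta\cap(H\times\Germ(A))$. The projection $\bar H$ of $\Delta_0$ to $\Germ(A)$ has finite index. Take finitely many generators of $[\Delta_0,\Delta_0]$, represented by pairs $(f_i,\bar f_i)$ with $f_i\in\Aut(I)$. The germs of the $\bar f_i$ generate $[\bar H,\bar H]$. By Lemma~\ref{lem:uniform}(2) and (3), there is a non-zero $\Aut(I)$-invariant subact $J$ of $I$ such that $\pi(J)$ is rigid and $\pi f_i=\bar f_i\pi$ on $J$ for all $i$. Then $\bar f_i(\pi(J))=\pi(J)$, so each $\bar f_i$ restricts to an automorphism of $\pi(J)$. Hence $\pi(J)$ is tame.
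\end{proof}

\section{Direct products of right noetherian monoids are right noetherian}\label{sec:direct}

Our strategy is to reduce, by noetherian induction, to congruences that never identify two elements differing in just one coordinate. A pair in such a congruence determines a germ in each factor. For tame acts these germs essentially lie in a free abelian group, where we can measure their size and apply Dickson's lemma, as in the usual proofs of R\'edei's theorem.

Let $S$ and $T$ be monoids with zero, and let $A$ and $B$ be pointed acts over $S$ and $T$, respectively. We write $A\wedge B$ for the Rees quotient of the $(S\times T)$-act $A\times B$ by $(A\times0)\cup(0\times B)$, and $a\wedge b$ for the image of $(a,b)$.

\begin{defn}
A congruence $\rho$ on $A\wedge B$ is {\em separating} if $(a\wedge b)\,\rho\,(a'\wedge b)$ with $b\neq0$ implies $a=a'$, and $(a\wedge b)\,\rho\,(a\wedge b')$ with $a\neq0$ implies $b=b'$.
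\end{defn}

Taking $a'=0$ shows that $\{0\}$ is a class of any separating congruence. We say that a chain of congruences {\em terminates on} a subact if its restrictions to that subact are eventually constant.

\begin{Prop}\label{prop:separating}
Let $A$ and $B$ be tame, and let $\rho_1\subseteq\rho_2\subseteq\cdots$ be congruences on $A\wedge B$ whose union $\rho$ is separating. Then the chain terminates on $A'\wedge B'$ for some non-zero subacts $A'\subseteq A$ and $B'\subseteq B$.
\end{Prop}
\begin{proof}
Put $R=S\times T$ and $G=\Germ(A)\times\Germ(B)$, a noetherian group. By tameness, $G$ has a subgroup of finite index whose derived subgroup $N$ lies in $\Aut(A)\times\Aut(B)$. Its quotient by $N$ is finitely generated abelian. So there is a subgroup $H$ of finite index in $G$, and a morphism $\phi:H\to\mathbb{Z}^d$ with kernel $N$, for some $d\geq0$.

Let $x=a\wedge b$ and $y=a'\wedge b'$ be non-zero and $\rho$-related. If $as=as'$, then $(a's\wedge b')\,\rho\,(a's'\wedge b')$, so $a's=a's'$; the converse holds by symmetry. Thus $as\mapsto a's$ is a partial automorphism of $A$. Likewise $bt\mapsto b't$ is a partial automorphism of $B$. Let $\gamma(x,y)\in G$ be the pair of their germs. For non-zero $\rho$-related elements $x,y,z$ we have:
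\begin{enumerate}
\item[(a)] $\gamma(x,z)=\gamma(y,z)\gamma(x,y)$;
\item[(b)] $\gamma(xr,yr)=\gamma(x,y)$ whenever $r\in R$ and $xr\neq0$;
\item[(c)] if $\gamma(x,y)=g\in N$, then $y=g(x)$.
\end{enumerate}
The first two are immediate, and (c) follows from rigidity. Since $A$ and $B$ are uniform, any two non-zero elements of $A\wedge B$ have a non-zero common multiple. So by (a) and (b), the values of $\gamma$ form a subgroup $L$ of $G$.

Take finitely many generators $g_k=\gamma(p_k,q_k)$ of $L\cap N$, and choose $n_0$ such that $\rho_{n_0}$ contains every $(p_k,q_k)$. By uniformity and Lemma~\ref{lem:uniform}(3), there are non-zero subacts $A'$ and $B'$, invariant under $\Aut(A)$ and $\Aut(B)$ respectively, such that $Y=A'\wedge B'$ lies in every $p_kR$. By (c), we have $x\,\rho_{n_0}\,g_k(x)$ for all $x\in Y$. As $Y$ is invariant, $x\,\rho_{n_0}\,g(x)$ for all $x\in Y$ and $g\in L\cap N$. Using (c) again, for non-zero $\rho$-related $x,y\in Y$ we obtain
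\begin{equation}\label{eq:N}
\gamma(x,y)\in N\quad\Longrightarrow\quad x\,\rho_{n_0}\,y.
\end{equation}

Suppose that the chain does not terminate on $Y$. Call an element of $(Y\times Y)\cap(\rho\setminus\rho_n)$ an {\em $n$-pair}. Then $n$-pairs exist for every $n$, their entries are non-zero, and an $n$-pair is an $m$-pair for all $m\leq n$.

\medskip
{\em Claim. Let $(x_n,y_n)$ be an $n$-pair for each $n$ in an infinite set $\Lambda$, and let $\gamma_n=\gamma(x_n,y_n)$. Then for some $i<j$ in $\Lambda$ there is a $j$-pair on which $\gamma$ takes the value $\gamma_j\gamma_i^{-1}$. Moreover, $j$ may be taken arbitrarily large.}
\medskip

Since $A$ and $B$ have ACC on subacts, we may shrink $\Lambda$ so that $x_j\in x_iR$ whenever $i<j$. Fix $i\in\Lambda$. For all sufficiently large $j\in\Lambda$ we have $x_i\,\rho_j\,y_i$. Writing $x_j=x_ir$, we get $x_j\,\rho_j\,y_ir$. Hence $(y_ir,y_j)$ is a $j$-pair, and $\gamma(y_ir,y_j)=\gamma_j\gamma_i^{-1}$ by (a) and (b). This proves the claim.

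Choose an $n$-pair for each $n$. Infinitely many of the $\gamma_n$ lie in a single coset $Hg$. By the claim, for every $n$ there is an $n$-pair on which $\gamma$ takes a value in $H$. For each $n\geq n_0$, now choose such an $n$-pair $(x_n,y_n)$ for which $v_n=\phi(\gamma(x_n,y_n))$ has least $\ell^1$-norm. By \eqref{eq:N}, we have $v_n\neq0$. By Dickson's lemma there is an infinite set $\Lambda$ along which the $v_n$ lie in one closed orthant and the absolute value of each coordinate is non-decreasing. The claim gives $i<j$ in $\Lambda$ and a $j$-pair whose $\gamma$-value lies in $H$ and has image $v_j-v_i$. But $\|v_j-v_i\|_1=\|v_j\|_1-\|v_i\|_1<\|v_j\|_1$, contradicting the choice of $(x_j,y_j)$.
\end{proof}

We have arrived at our main result.

\begin{Thm}\label{thm:direct}
The direct product of two right noetherian monoids is right noetherian.
\end{Thm}
\begin{proof}
Adjoin a new zero to each monoid, and call the results $S$ and $T$. They are right noetherian by Lemma~\ref{lem:acts}(2). A right congruence on the original direct product becomes a congruence on $S\wedge T$ when we add the class $\{0\}$. So it suffices to show that $S\wedge T$ is noetherian.

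Suppose not. Choose a maximal pair $(\sigma,\tau)$ of right congruences such that $A\wedge B$ is not noetherian, where $A=S/\sigma$ and $B=T/\tau$. Then $A$ and $B$ are non-zero, and replacing either of them by a proper quotient makes $A\wedge B$ noetherian. Let $\rho_1\subsetneq\rho_2\subsetneq\cdots$ be congruences on $A\wedge B$, with union $\rho$.

Let $A'$ and $B'$ be non-zero subacts of $A$ and $B$. The act $(A\wedge B)/(A'\wedge B')$ has a subact isomorphic to $A'\wedge(B/B')$, with Rees quotient isomorphic to $(A/A')\wedge B$. Both are noetherian. Two applications of Lemma~\ref{lem:acts}(1) show that
\begin{equation}\label{eq:never}
\text{the chain does not terminate on any such }A'\wedge B'.
\end{equation}

Suppose that $\rho$ is not separating. By symmetry we may assume that, for some $m$ and some non-zero $b\in B$, the congruence
\[\theta=\{(a,a')\in A\times A:(a\wedge b)\,\rho_m\,(a'\wedge b)\}\]
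is not equality. The restriction of $\rho_m$ to $A\wedge bT$ contains the kernel of the natural map onto the noetherian act $(A/\theta)\wedge bT$. So the chain terminates on $A\wedge bT$, contrary to \eqref{eq:never}.

Hence $\rho$ is separating. By Proposition~\ref{prop:tameact}, $A$ and $B$ have tame subacts $A_1$ and $B_1$. Applying Proposition~\ref{prop:separating} to the restriction of the chain to $A_1\wedge B_1$, we again contradict \eqref{eq:never}.
\end{proof}

To deal with all graph products we need the corresponding fact for free products, which is elementary (cf.\ \cite{mr,yg2}).

\begin{Lem}\label{lem:free}
The free product $M*M'$ of two non-trivial monoids is right noetherian if and only if $|M|=|M'|=2$.
\end{Lem}
\begin{proof}
Both monoids of order two have rational monoid algebra $\mathbb{Q}\times\mathbb{Q}$. So if $|M|=|M'|=2$, then $\mathbb{Q}[M*M']$ is isomorphic to the group algebra of the infinite dihedral group, which is right noetherian. A right congruence $\rho$ is determined by the right ideal spanned by the elements $x-y$ with $x\,\rho\,y$. Hence $M*M'$ is right noetherian.

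Now let $a,a'\in M$ be distinct non-identity elements, and let $b\in M'$ be a non-identity element. If $M$ and $M'$ are groups, then $M*M'$ has a non-abelian free subgroup, so it is not right noetherian. Otherwise some element $c$ of $M$ or $M'$ has no right inverse. Put $u_n=(ab)^na'bc$ if $c\in M$, and $u_n=(ab)^na'bac$ if $c\in M'$. The reduced form of any right multiple of $u_n$ begins with $(ab)^na'$. So the $u_n$ generate pairwise disjoint right ideals, and ACC fails.
\end{proof}

\begin{Thm}\label{thm:graph}
Let every $M_\alpha$ be non-trivial. Then $\GP$ is right noetherian if and only if:
\begin{enumerate}
\item $V$ is finite and every $M_\alpha$ is right noetherian;
\item each vertex is non-adjacent to at most one other vertex;
\item $|M_\alpha|=|M_\beta|=2$ whenever $\alpha$ and $\beta$ are distinct and non-adjacent.
\end{enumerate}
\end{Thm}
\begin{proof}
Under these conditions, $\GP$ is a finite direct product of right noetherian vertex monoids and of free products of two monoids of order two. It is right noetherian by Lemma~\ref{lem:free} and Theorem~\ref{thm:direct}.

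Conversely, let $\GP$ be right noetherian. By Proposition~\ref{prop:shuffle}, so is every $\GP_\Lambda$. If $\alpha_1,\alpha_2,\dots$ were distinct vertices, the kernels of the retractions deleting $\alpha_1,\dots,\alpha_n$ would form a strictly ascending chain. This gives (1). Suppose that the set $\Lambda$ of vertices distinct from and non-adjacent to $\alpha$ is non-empty. Then $\GP_{\Lambda\cup\{\alpha\}}=M_\alpha*\GP_\Lambda$, so $|M_\alpha|=|\GP_\Lambda|=2$ by Lemma~\ref{lem:free}. This gives (2) and (3).
\end{proof}

\section{Free products of right coherent monoids are right coherent}\label{sec:coherent}

We prove a gluing result for graph products, which contains the statement of the heading. It is the analogue for acts of theorems of Karrass and Solitar \cite{ks} on groups and of \AA berg \cite{aberg} on rings. Theorem~\ref{thm:direct} will allow us to apply it along complete subgraphs, as is done for subgroup coherence by Droms \cite{droms} and Varghese \cite{varghese}. Acts are no longer assumed to be pointed.

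\begin{Lem}\label{lem:transversal}
For $\Lambda\subseteq V$ there is a subset $T$ of $\GP$, containing $1$, such that each element of $\GP$ is uniquely of the form $mt$ with $m\in\GP_\Lambda$ and $t\in T$.
\end{Lem}
\begin{proof}
Let $T$ consist of the elements whose reduced words cannot be shuffled to begin with a letter with support in $\Lambda$. By induction on length, every reduced word shuffles to some $u\circ t$, where $u$ is a reduced word for an element of $\GP_\Lambda$ and $t$ is one for an element of $T$. Conversely, any such $u\circ t$ is reduced, since otherwise a letter of $t$ with support in $\Lambda$ would shuffle to the front of $t$.

Say that a letter of a word {\em depends on} an earlier one if they are joined by a sequence of letters, read from left to right, in which consecutive supports are equal or non-adjacent. Shuffles preserve this relation. The letters of $t$ are exactly those letters of $u\circ t$ that have support outside $\Lambda$ or depend on such a letter. So the shuffle class of $u\circ t$ determines those of $u$ and $t$, and uniqueness follows from Proposition~\ref{prop:shuffle}.
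\end{proof}

Consequently, for a $\GP_\Lambda$-act $A$, the induced act $A\otimes_{\GP_\Lambda}\GP$ has underlying set $A\times T$.

\begin{Lem}\label{lem:local}
If $\GP_\Lambda$ is right coherent for every finite $\Lambda\subseteq V$, then $\GP$ is right coherent.
\end{Lem}
\begin{proof}
Let $Y$ be a finitely generated subact of a finitely presented act $X$. The relations of $X$ and the generators of $Y$ involve only a finite set $\Lambda$ of vertices. So $X$ is induced from a finitely presented $\GP_\Lambda$-act $X'$, and $Y$ is generated by a finitely generated subact $Y'$ of $X'$. Under the identification of $X$ with $X'\times T$ we have $Y=Y'\times T$. Thus $Y$ is induced from the finitely presented act $Y'$, and is finitely presented.
\end{proof}

Suppose now that $V=V_1\cup V_2$ and $V_0=V_1\cap V_2$, and that no edge joins $V_1\setminus V_0$ to $V_2\setminus V_0$. Put $S_i=\GP_{V_i}$. An action of $\GP$ on a set is then the same as a pair of actions of $S_1$ and $S_2$ that agree on $S_0$. For $i=1,2$, let $T_i\subseteq S_i$ be given by Lemma~\ref{lem:transversal} applied to $V_0\subseteq V_i$.

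An {\em amalgam} $(A_1,A_2)$ consists of an $S_1$-act $A_1$ and an $S_2$-act $A_2$ whose intersection $P$ is an $S_0$-subact of each, with the same action. Let $A_1*_PA_2$ be the $\GP$-act generated by the set $A_1\cup A_2$, subject to the relations given by the actions on $A_1$ and $A_2$.

\begin{Lem}\label{lem:normalform}
The set $A_1\cup A_2$ embeds in $A_1*_PA_2$. Each element outside $P$ is uniquely of the form $at_1\cdots t_n$, where $n\geq0$, $a\in A_i\setminus P$ for some $i\in\{1,2\}$, and $t_1,t_2,\dots$ lie alternately in $T_{3-i}\setminus\{1\}$ and $T_i\setminus\{1\}$. No such expression represents an element of $P$.
\end{Lem}
\begin{proof}
Let $A_3$ be the pushout of $S_1$-acts formed from the inclusion $P\otimes_{S_0}S_1\to A_2\otimes_{S_0}S_1$ and the natural map $P\otimes_{S_0}S_1\to A_1$. Pushouts of acts are computed on underlying sets, so
\[A_3=A_1\sqcup\big((A_2\setminus P)\times T_1\big).\]
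Identifying $a\in A_2\setminus P$ with $(a,1)$ makes $A_2$ an $S_0$-subact of $A_3$. Then $(A_3,A_2)$ is an amalgam with intersection $A_2$. By the universal property of the pushout, it defines the same $\GP$-act as $(A_1,A_2)$.

Repeat this on the other side, obtaining the $S_2$-act $A_4=A_2\sqcup((A_3\setminus A_2)\times T_2)$, and continue alternately. We get a chain $A_2\subseteq A_3\subseteq\cdots$ of $S_0$-acts. Its odd terms form a chain of $S_1$-acts and its even terms a chain of $S_2$-acts. The union is therefore a $\GP$-act, and it has the universal property of $A_1*_PA_2$. By construction its elements are as described.
\end{proof}

\begin{Prop}\label{prop:glue}
If $S_1$ and $S_2$ are right coherent and $S_0$ is right noetherian, then $\GP$ is right coherent.
\end{Prop}
\begin{proof}
Let $Y$ be a finitely generated subact of a finitely presented $\GP$-act $X$. Write the relations of $X$ and the generators of $Y$ using products of elements of $S_1\cup S_2$, and introduce a generator for each prefix that occurs. We obtain a finite presentation $\langle F\mid R_1\cup R_2\rangle$ of $X$, where $F\subseteq X$ contains generators of $Y$, and $R_i$ consists of relations $xs=y$ with $x,y\in F$ and $s\in S_i$.

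Let $P=FS_0\subseteq X$. Since $S_0$ is right noetherian, $P$ has a finite presentation $\langle F\mid R_0\rangle$ over $S_0$. For $i=1,2$, let $A_i$ be the $S_i$-act $\langle F\mid R_0\cup R_i\rangle$. The composite of the natural maps $P\to A_i\to X$ is the inclusion, so $P$ embeds in $A_i$. We may thus regard $(A_1,A_2)$ as an amalgam with intersection $P$. Comparing presentations, we have $X=A_1*_PA_2$.

The $S_0$-subact $Q=P\cap Y$ of the noetherian act $P$ has a finite generating set $F'$. Let $B_i=QS_i\subseteq A_i$. As $B_i$ lies in $Y$, we have $B_i\cap P=Q$. So $(B_1,B_2)$ is an amalgam with intersection $Q$, and $B_i\setminus Q\subseteq A_i\setminus P$. By Lemma~\ref{lem:normalform}, the natural map $B_1*_QB_2\to X$ is injective. Its image is the subact generated by $Q$, which is $Y$.

Since $S_i$ is right coherent, $B_i$ has a finite presentation on the generators $F'$. The relations of these two presentations together present $B_1*_QB_2$, so $Y$ is finitely presented.
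\end{proof}

\begin{Thm}\label{thm:coherent}
The graph product $\GP$ is right coherent in each of the following cases:
\begin{enumerate}
\item $\Gamma$ has no edges and every $M_\alpha$ is right coherent;
\item $\Gamma$ is chordal and every $M_\alpha$ is right noetherian.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:local} we may assume that $V$ is finite, and we use induction on $|V|$. The case $|V|=1$ is clear. Otherwise choose a vertex $\alpha$ whose neighbours are pairwise adjacent. Let $V_0$ be its set of neighbours, $V_1=V\setminus\{\alpha\}$ and $V_2=V_0\cup\{\alpha\}$. Then $S_1$ is right coherent by induction. In case (1), $S_0$ is trivial and $S_2=M_\alpha$. In case (2), $S_0$ and $S_2$ are finite direct products of right noetherian monoids, so they are right noetherian by Theorem~\ref{thm:direct}. In both cases Proposition~\ref{prop:glue} applies.
\end{proof}

\section{Applications and open questions}\label{sec:app}

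All our results have left-right duals. We note some further consequences. A monoid generated by finitely many pairwise commuting submonoids is a quotient of their direct product. So Theorem~\ref{thm:direct} gives a general form of Hilbert's basis theorem for monoids.

\begin{Cor}
A monoid generated by finitely many right noetherian submonoids, any two of which commute elementwise, is right noetherian.
\end{Cor}

Right coherency passes to retracts \cite[Theorem 6.3]{gh}, so Theorem~\ref{thm:coherent}(1) has a converse. Further, by a theorem of Wheeler \cite{wheeler}, the first order theory of right $S$-acts has a model companion if and only if $S$ is right coherent.

\begin{Cor}
A free product of monoids is right coherent if and only if each factor is. Equivalently, the theory of right acts over a free product has a model companion if and only if the same is true for each factor.
\end{Cor}

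By Theorem~\ref{thm:coherent}(2), a model companion also exists for any graph product over a chordal graph whose vertex monoids are, for example, finite monoids or polycyclic-by-finite groups.

We close with two questions. In Theorem~\ref{thm:coherent}(2) one cannot assume merely that the vertex monoids are right coherent, even when $\Gamma$ is a single edge \cite{dghrz}. However, it is shown in \cite{dghrz} that the direct product of a right coherent monoid and a finite monoid is right coherent.

\begin{Question}
Is the direct product of a right coherent monoid and a right noetherian monoid right coherent?
\end{Question}

Chordality is not necessary for right coherency. Every group is right coherent, and by Theorem~\ref{thm:graph} so is any graph product of monoids of order two over a cycle of length four.

\begin{Question}
Which graph products of finite monoids are right coherent?
\end{Question}

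\end{document}
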